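\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
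\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Rationality of the universal hyperelliptic Jacobian]{Rationality of the universal Jacobian of the Hurwitz space of double covers, and of its fiber powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erman and Wood showed that the universal Jacobian of the Hurwitz stack of double covers of $\P^1$ is unirational. We prove that its coarse moduli space is rational over every field, for every genus $g\geq 2$ and every degree $n$, and that it stays rational after dividing by $\PGL_2$. We then study the $r$-th fiber power. If $g$ is even or $n$ is odd, and the characteristic is not $2$, this fiber power is rational if and only if $(r-4)g\leq 5$. If $g$ is odd and $n$ is even, the same inequality characterizes separable unirationality, and we prove rationality over the Hurwitz stack for $r\le 3$.
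\end{abstract}

\maketitle

\section{Introduction}

A line bundle on a double cover of $\P^1$ can be written down as a binary quadratic form with polynomial coefficients \cite{Wood}. Erman and Wood \cite{EW} used this form of Gauss composition to study the universal Jacobian $\mathscr J^{2,g,n}$ of degree $n$ line bundles over the Hurwitz stack $\Hur^{2,g}$ of genus $g$ double covers. One conclusion of their main theorem \cite[Thm.~5.1]{EW} is that $\mathscr J^{2,g,n}$ is unirational in characteristic not $2$. Their parameters are redundant, and they describe one line bundle at a time. This suggests the following question.

\begin{question}\label{question}
Can a general hyperelliptic curve with a line bundle be described by independent parameters, without redundancy? For how many line bundles on the same curve can this be done?
\end{question}

We write $J_r^{g,n}$ for the $r$-th fiber power over $\Hur^{2,g}$ of the relative Picard scheme $\Pic^n$ of the universal curve. Thus $\mathscr J^{2,g,n}$ is a $\G_m$-gerbe over $J_1^{g,n}$. Forgetting the coordinates on $\P^1$ gives
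\[
M_r^{g,n}:=[J_r^{g,n}/\PGL_2],
\]
the $r$-th fiber power of the universal Picard variety over the moduli stack of hyperelliptic curves. Both stacks are generically varieties, and we call them \defi{rational} when their coarse moduli spaces are rational over the ground field.

Some cases of Question~\ref{question} are known over $\C$. Ma \cite{Ma} proved that the space of curves of bidegree $(a,b)$ on $\P^1\times\P^1$ has a rational quotient by $\SL_2\times\SL_2$ when $ab$ is even and $a\ne b$. The case $(2,g+1)$ says that $M_1^{g,n}$ is rational over $\C$ when $n-g$ is odd. For $g=2$ and $n=0$ our spaces are birational to Kuga varieties. Poon, Salvati Manni and Sankaran \cite{PSS} observe that these are unirational for $r\le 6$, and prove that they have nonnegative Kodaira dimension for $r\geq 7$.

There is also a literature on the moduli space of $m$-pointed hyperelliptic curves, which dominates $M_r^{g,g}$ when $m=rg$. It is rational for $m\le 3g+5$ \cite{Casnati,CL}, is uniruled for $m\le 4g+5$ \cite{Benzo,AB}, and has nonnegative Kodaira dimension for $m\geq 4g+6$ \cite{Schwarz,BM}. We will meet the same threshold, although neither rationality nor nonnegative Kodaira dimension passes formally to a finite quotient. In another direction, Larson \cite{Larson} completed the Picard group computations of \cite{EW} and found the rational Chow ring of the universal hyperelliptic Picard stack.

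\subsection{Overview of results}
Throughout, $g\geq 2$, $r\geq 1$ and $n$ are integers and $\kk$ is a field. The inequality $(r-4)g\le 5$ holds for all $g$ if $r\le 4$, for $g\le 5$ if $r=5$, and for $g=2$ if $r=6$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\kk$ be any field.
\begin{enumerate}
\item For all $g\ge 2$ and all $n$, both $J_1^{g,n}$ and $M_1^{g,n}$ are rational over $\kk$.
\item If $g$ is even or $n$ is odd, then $J_r^{g,n}$ and $M_r^{g,n}$ are rational over $\kk$ whenever $(r-4)g\le 5$.
\end{enumerate}
\end{theorem}

The first line bundle places the curve on a Hirzebruch surface, as in \cite{EW}. We represent the other line bundles by divisors of degree $g$ and pass the curve through them, as is done for marked points in \cite{CL}. We then remove the automorphisms of the surface by the no-name method \cite{Dolgachev}.

When $g$ is odd and $n$ is even, divisors of degree $g$ are not available. We use instead Bhargava's cubes \cite{Bhargava} for $r=2$, and rational curves in the Grassmannian of isotropic planes of an $8$-dimensional quadratic space for $r=3$.

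\begin{theorem}\label{thm:even}
Suppose that $\operatorname{char}\kk\ne 2$, that $g$ is odd and $n$ is even, and that $(r-4)g\le 5$. Then, over $\kk$:
\begin{enumerate}
\item $J_r^{g,n}$ and $M_r^{g,n}$ are separably unirational.
\item $J_r^{g,n}$ is rational if $r\le 3$.
\item $M_r^{g,n}$ is rational if $r\le 2$.
\end{enumerate}
\end{theorem}

Finally, the range in these theorems cannot be enlarged.

\begin{theorem}\label{thm:sharp}
Suppose that $\operatorname{char}\kk\ne2$ and $(r-4)g\geq 6$. Then $M_r^{g,n}$ is not separably uniruled, for any $n$. In particular, neither $J_r^{g,n}$ nor $M_r^{g,n}$ is separably unirational or stably rational.
\end{theorem}

In characteristic not $2$, this decides whether $J_r^{g,n}$ is rational except when $g$ is odd, $n$ is even, and either $r=4$ or $(g,r)\in\{(3,5),(5,5)\}$. In those cases, and for $M_3^{g,n}$ with the same parities, we prove only separable unirationality. We do not prove Theorem~\ref{thm:sharp} in characteristic $2$.

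\section{Background and setup}\label{sec:setup}

In this section and the next, $\kk$ is arbitrary. We write $V_m=H^0(\P^1,\O(m))$ for the forms of degree $m$ in $s,t$, and $\P(V)$ for the space of lines in $V$. A double cover is denoted by $\pi\colon C\to\P^1$ and its involution by $\iota$. The symbol $\sim$ means that two stacks have isomorphic dense open substacks. Stabilizers are always taken as group schemes.

\subsection{The stacks $J_r$ and $M_r$}
We usually drop the superscripts. The stacks $J_r$ and $M_r$ are smooth, separated, geometrically irreducible Deligne--Mumford stacks, of dimensions $2g+2+rg$ and $2g-1+rg$. The finite \'etale group $\Aut(C)$ acts faithfully on $\Pic^n(C)$, so their generic stabilizers are trivial.

One could allow the line bundles $L_1,\dots,L_r$ to have different degrees $n_1,\dots,n_r$. However, $\GL_r(\Z)$ acts on such tuples by tensor operations, and each $L_i$ may be twisted by $\pi^*\O(1)$. So the resulting stacks depend only on the parity of $\gcd(n_1,\dots,n_r)$. We use this to choose the degrees as follows.
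\begin{center}
\begin{tabular}{c|l|l}
Case & Parities & Degrees of $L_1,\dots,L_r$\\ \hline
(A) & $n\equiv g \pmod 2$ & $g,\ g,\ \dots,\ g$\\
(B) & $g$ even, $n$ odd & $g+1,\ g,\ \dots,\ g$\\
(C) & $g$ odd, $n$ even & $g+1,\ g+1,\ \dots,\ g+1$
\end{tabular}
\end{center}

\subsection{Binary quadratic forms}\label{subsec:forms}
For general $L_1$, the bundle $\pi_*L_1$ is $\O\oplus\O(-1)$ in case (A) and $\O^2$ otherwise. The curve $C$ embeds in the corresponding Hirzebruch surface $S\to\P^1$, where it is cut out by a binary quadratic form $p$; see \cite[\S2]{EW}, and \cite{Wood} for an arbitrary base. We obtain a linear system $\Lambda\cong\P^{3g+5}$ on $S$, with an action of the automorphism group $\Gamma$ of the ruled surface.

In case (A), $S$ is the blowup of $\P^2$ at $(s:t:z)=(0:0:1)$, and
\[
p=az^2+bz+c,\qquad (a,b,c)\in V_g\oplus V_{g+1}\oplus V_{g+2}.
\]
Here $\Gamma=\G_a^2\rtimes\GL_2$, where $\GL_2$ acts on $(s,t)$ and $\G_a^2=V_1$ acts by $z\mapsto z+\ell$. In cases (B) and (C), $S=\P^1_{s,t}\times\P^1_{\xi,\eta}$ and $\Gamma=\PGL_2\times\PGL_2$, and
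\[
p=a\xi^2+b\xi\eta+c\eta^2,\qquad a,b,c\in V_{g+1}.
\]
Let $\Lambda^{\sm}$ be the locus of smooth curves, and let $\Gamma_0\subset\Gamma$ be the subgroup acting trivially on $\P^1_{s,t}$. Then
\begin{equation}\label{eq:open}
[\Lambda^{\sm}/\Gamma_0]\subset J_1\qquad\text{and}\qquad[\Lambda^{\sm}/\Gamma]\subset M_1
\end{equation}
are dense open substacks.

\subsection{Rational fibrations}
We use the following form of the no-name method.

\begin{definition}
A rational map $\sY\dra\sB$ of smooth irreducible stacks is a \defi{rational fibration} of relative dimension $d$ if it restricts to a morphism of dense open substacks whose fiber over every field-valued point $\Spec F$ is an $F$-rational variety of dimension $d$. A group scheme $G$ has \defi{level} $w$ if there is a rational fibration $W\dra BG$ of relative dimension $w$ with $W$ a rational variety.
\end{definition}

Rational fibrations are closed under composition. Vector bundles and their Grassmann bundles are examples. So is $[X/G]\to BG$, provided that every twist of $X$ by a $G$-torsor over a field is rational. If $\sB$ has trivial generic stabilizer, then a rational fibration gives $\sY\sim\sB\times\A^d$.

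\begin{lemma}\label{lem:noname}
Let $\sY\dra\sB\dra BG$ be rational fibrations. Suppose that $\sB$ has trivial generic stabilizer, that $G$ has level $w$, and that the first map has relative dimension at least $w$. Then $\sY$ is rational.
\end{lemma}

\begin{proof}
We have $\sY\sim\sB\times\A^d$ with $d\geq w$, and $\sB\times\A^w\sim\sB\times_{BG}W$. The last stack is a rational fibration over the rational variety $W$.
\end{proof}

Let $\sfN'=\G_m^2\rtimes\Z/2\subset\GL_2$ be the group of monomial matrices, where $\Z/2$ exchanges the coordinates. Using the matrices $\operatorname{diag}(\lambda,\lambda^{-1})$, we obtain subgroups
\[
\Sigma=\mu_3\rtimes\Z/2\ \subset\ \sfN=\G_m\rtimes\Z/2\ \subset\ \sfN'.
\]
The group $\sfN$ is isomorphic to the stabilizer of $\{0,\infty\}$ in $\PGL_2$.

\begin{lemma}\label{lem:levels}
Levels add in products. A rational group whose torsors over fields are trivial has level equal to its dimension. The groups $\Sigma$, $\sfN$, $\sfN'$, $\PGL_2$ have levels $2$, $3$, $3$, $5$ respectively.
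\end{lemma}

\begin{proof}
The first claim is clear, and for the second we take $W=\Spec\kk$. The group $\Sigma$ acts generically freely on $\A^2$, with invariant field $\kk(uv,u^3+v^3)$. Let $\sfN$ and $\sfN'$ act on $\A^2\times\P^1$, where the action on $\P^1$ is through $\Z/2$, exchanging the coordinates. These actions are generically free, their twists are rational, and the quotients are birational to $\A^1\times\P^1$ and $\P^1$. Finally, $B\sfN$ is open in $[\Sym^2\P^1/\PGL_2]$, and the symmetric square of a conic is $\P^2$. So $B\sfN\to B\PGL_2$ is a rational fibration of relative dimension $2$.
\end{proof}

\section{Rationality by interpolation}\label{sec:interp}

In this section we prove Theorem~\ref{thm:main}. Thus we are in case (A) or (B), or in case (C) with $r=1$. Put $m=(r-1)g$. The inequality $(r-4)g\le5$ says exactly that $m\le 3g+5=\dim\Lambda$.

For a linear system $\Lambda'$ on a surface, let $Y(\Lambda')$ parametrize tuples $(C,D_2,\dots,D_r)$, where $C\in\Lambda'$ is smooth and the $D_i\subset C$ are effective divisors of degree $g$. Since $\Sym^gC\to\Pic^gC$ is birational, \eqref{eq:open} gives
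\[
M_r\sim[Y(\Lambda)/\Gamma].
\]
We write $S^{[g]}$ for the Hilbert scheme of $g$ points on a surface $S$.

\begin{lemma}\label{lem:interp}
Let $S'$ be a smooth projective geometrically irreducible surface over a field $F$.
\begin{enumerate}
\item Suppose that $S'\sim Q\times\P^1$ for a conic $Q$, and that $Q$ is split or $g$ is even. Then $S'^{[g]}$ is rational over $F$.
\item Let $\Lambda'$ be a linear system of dimension $d\geq m$ on $S'$, whose general member is smooth and geometrically irreducible. Then $Y(\Lambda')$ is birational to the $\P^{d-m}$-bundle, over an open subset of $(S'^{[g]})^{r-1}$, of members of $\Lambda'$ containing $D_2,\dots,D_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As in \cite{Mattuck}, a general point of $(Q\times\A^1)^{[g]}$ is a divisor $D\in\Sym^gQ$ together with a function on $D$. So $S'^{[g]}$ is birational to a vector bundle over $\Sym^gQ\cong\P^g$.

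(2) General points impose independent conditions on a linear system as long as it has members left. So the bundle exists and has dimension $d+m$. This is also the dimension of the irreducible variety $Y(\Lambda')$. Tuples of $m$ distinct points on singular members form a family of smaller dimension, so the general point of the bundle lies in $Y(\Lambda')$.
\end{proof}

To apply Lemma~\ref{lem:noname}, we need to retain enough data to make the stabilizer trivial while forgetting many parameters. The choice depends on $m$.

\subsection{At most four points}\label{subsec:few}

\begin{proposition}\label{prop:few}
If $m\le4$, then $M_r$ is rational.
\end{proposition}

\begin{proof}
\emph{Case (A), $\operatorname{char}\kk\neq2$, $g\geq3$.}
The substitution $z\mapsto z+\ell$ sends $(a,b,c)$ to $(a,\,b+2a\ell,\,c+b\ell+a\ell^2)$. So forgetting $c$ and the $D_i$ gives a map
\[
M_r\dra\sB:=[\P(V_g\oplus V_{g+1})/\Gamma].
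\]
All $\Gamma$-torsors over fields are trivial. The fiber over $(a,b)$ is therefore open in $Y(\Lambda')$, where $\Lambda'\cong\P^{g+3}$ is spanned by $az^2+bz$ and $V_{g+2}$. By Lemma~\ref{lem:interp}, the map is a rational fibration of relative dimension $g+3+m\geq6$.

Where $a\neq 0$ does not divide $b$, the group $\Gamma_0=\G_a^2\rtimes\G_m$ acts freely, and the quotient parametrizes pairs $([a],[b\bmod a])$. For general $a$, the stabilizer of $[a]$ in $\PGL_2$ is finite \'etale and permutes the $g\geq3$ roots faithfully. It acts faithfully on $\P(V_{g+1}/aV_1)$, since it permutes the coordinate points in the same way. Thus $\sB$ has trivial generic stabilizer. As $\Gamma$ has level $6$, Lemma~\ref{lem:noname} applies.

\smallskip
\emph{Cases (B) and (C), $g\geq3$.}
Here we use the fibration over a Grassmannian that also underlies \cite{Ma}. A general $p$ determines a net $N=\langle a,b,c\rangle\subset V_{g+1}$ and an isomorphism $\P^2\to\P(N)$. The group $\Gamma_0=\PGL_2$ is the stabilizer in $\PGL_3$ of the conic $\{(\xi^2:\xi\eta:\eta^2)\}$. So the $\Gamma_0$-orbit of $[p]$ is the same as the net $N$ together with a smooth conic in $\P(N)$. The curve $C$ is the preimage of this conic in the ruled surface
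\[
S_N=\{(x,q)\in\P^1\times\P(N): q(x)=0\}.
\]
We obtain a map $M_r\dra\sB:=[\Gr(3,V_{g+1})/\PGL_2]$.

An $F$-point of $\sB$ gives a twist $Q$ of $\P^1_{s,t}$ and a twist of $\P(N)$. The latter is a Severi--Brauer surface split by an extension of degree at most $2$, so it is $\P^2_F$. In case (B), moreover,
\begin{equation}\label{eq:split}
Q\cong\P^1_F .
\end{equation}
Indeed, the twisted Pl\"ucker space has an $F$-point, and its Brauer class is $3(g+1)[Q]=[Q]$. So in case (B) the surface $S_N$ is rational over $F$, while in case (C) there are no divisors $D_i$. Lemma~\ref{lem:interp}, applied to the $\P^5$ of conics, shows that $M_r\dra\sB$ is a rational fibration of relative dimension $5+m$.

By Lemma~\ref{lem:free}(1), $\sB$ has trivial generic stabilizer. In case (B), \eqref{eq:split} gives $\sB\times\PGL_2\sim\Gr(3,V_{g+1})$. Hence $\sB\times\A^3$ is rational, and so is $M_r$. In case (C), $V_{g+1}$ is a representation of $\PGL_2$ after twisting by a character. So $\sB\to B\PGL_2$ is a rational fibration, and Lemma~\ref{lem:noname} applies with level $5$.

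\smallskip
\emph{Genus two, in case (B) or in case (A) with $\operatorname{char}\kk\ne2$.}
We claim that the same bases $\sB$ are now birational to $B\Sigma$. In case (A), consider $[stz^2+(s^3+t^3)z]$. An element of its stabilizer preserves $[st]$, so it acts on $(s,t)$ by a monomial matrix, with entries $\lambda,\mu$ say. Then $\ell=0$ and $\lambda^3=\mu^3=\lambda\mu$, so the stabilizer is $\Sigma$. In case (B), consider $N=\langle s^2t,st^2,s^3+t^3\rangle$. The quadratic forms $q$ with $qV_1\subset N$ are the multiples of $st$. So the stabilizer of $N$ preserves $\{0,\infty\}$, and it is then seen to be the isomorphic image of $\Sigma$ in $\PGL_2$. In both cases the orbit is open, by dimension.

Hence $M_r\sim[Y(\Lambda')/\Sigma]$ for a linear system $\Lambda'\cong\P^5$ on the surface $S'=S$ or $S'=S_N$. This system has an invariant affine chart on which $\Sigma$ acts linearly, with the standard representation $\A^2$ as a direct summand. In case (A) the chart is $V_4$ and the summand is $\langle s^4,t^4\rangle$. In case (B), $N$ is the sum of the standard and the trivial representation, with coordinates $u,v$ and $w$. The chart consists of the conics $w^2+\cdots$, and the summand is $\langle uw,vw\rangle$.

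If $r=1$, it follows that $M_1$ is birational to a vector bundle over the rational surface $\A^2/\Sigma$. If $r=2$ or $3$, Lemma~\ref{lem:interp} gives rational fibrations $M_r\dra[S'^{[2]}/\Sigma]\to B\Sigma$. The first has relative dimension $2r-1\geq3$. The group $\Sigma$ acts generically freely on $\Sym^2\P^1$, hence on $S'^{[2]}$. So Lemma~\ref{lem:noname} applies with level $2$.

\smallskip
\emph{Case (A), $\operatorname{char}\kk=2$.}
Now $\G_a^2$ fixes $(a,b)$, and we use $\sB:=[\P(V_g\oplus V_{g+1})/\GL_2]$. An element of the generic stabilizer preserves the $2g+1\geq5$ general roots of $ab$, so it is a scalar. It is trivial because scalars act on $a$ and $b$ with weights $g$ and $g+1$.

The fiber of $M_r$ over $(a,b)$ is birational to $Y(\Lambda')/\G_a^2$. If $r=1$, this is the quotient of the vector group $V_{g+2}$ by the closed subgroup $\{b\ell+a\ell^2\}\cong\G_a^2$. That quotient is a split unipotent group, hence an affine space. If $r\geq2$, then $S^{[g]}$ is birationally the vector bundle over $\Sym^g\P^1$ of $z$-coordinates of $D_2$, and $\G_a^2$ acts on it by translation along a rank two subbundle. The quotient is rational, and so is $Y(\Lambda')/\G_a^2$ by Lemma~\ref{lem:interp}.

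Thus $M_r\dra\sB$ is a rational fibration of relative dimension $g+1+m$. This is at least the level $4$ of $\GL_2$, unless $(g,r)=(2,1)$. In that last case, fixing $[a]=[st]$ shows that $\sB$ is birationally a vector bundle over $B\sfN'$, and level $3$ suffices.
\end{proof}

\subsection{At least five points}

\begin{proposition}\label{prop:many}
In cases (A) and (B), if $5\le m\le3g+5$, then $M_r$ is rational.
\end{proposition}

\begin{proof}
Write $X_i=(S^{[g]})^i$ and put $j=\lceil5/g\rceil\le r-1$. A general set of five or more points of $\P^1$ has trivial stabilizer in $\PGL_2$. So the generic stabilizer of $\Gamma$ on $X_j$ lies in $\Gamma_0$. It then fixes each of the $jg$ general points of $S$, and is trivial. Put
\[
d=\dim Y(\Lambda)-\dim X_j=3g+5+m-2jg\geq3g+5-jg.
\]
Then $d\geq g+5$ if $g\geq3$, and $d\geq5$ if $g=2$.

In case (A), Lemma~\ref{lem:interp} gives rational fibrations $M_r\dra[X_j/\Gamma]\to B\Gamma$, the first of relative dimension $d$. If $g\geq3$, we apply Lemma~\ref{lem:noname} with level $6$. If $g=2$, then $\Gamma$ has an open orbit on $S^{[2]}$ with stabilizer $\sfN'$. So we may replace $B\Gamma$ by $[X_1/\Gamma]\sim B\sfN'$ and use level $3$.

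In case (B), the generic fiber of $M_r\dra[X_{r-1}/\Gamma]$ is birational to a Severi--Brauer variety. Its dimension $h=3g+5-m$ is odd, hence positive. Its Brauer class is that of the twist $Q$ of $\P^1_{s,t}$, because $\Lambda$ has odd degree in $(s,t)$ and even degree in $(\xi,\eta)$. Such a variety is birational to $Q\times\A^{h-1}$, by linear projection onto a twisted line. Therefore
\[
M_r\sim[(\P^1_{s,t}\times X_{r-1})/\Gamma]\times\A^{h-1}=[X_{r-1}/\Gamma']\times\A^{h-1},
\]
where $\Gamma'=(\G_a\rtimes\G_m)\times\PGL_2$ is the stabilizer of $\infty\in\P^1_{s,t}$.

Every twist of $S$ by a $\Gamma'$-torsor is the product of $\P^1$ with a conic. Since $g$ is even, Lemma~\ref{lem:interp}(1) gives rational fibrations $M_r\dra[X_j/\Gamma']\to B\Gamma'$, the first of relative dimension $d-1$. If $g\geq4$, then $d-1\geq8$, and $\Gamma'$ has level $7$. If $g=2$, then $d-1\geq4$, and $\Gamma'$ has an open orbit on $S^{[2]}$ with stabilizer $\sfN$. We replace $B\Gamma'$ by $[X_1/\Gamma']\sim B\sfN$ and use level $3$.
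\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:few} and~\ref{prop:many} give the statements about $M_r$. The map $J_r\to M_r$ is a $\PGL_2$-torsor. It is generically trivial in case (A), because $\Gamma$-torsors are trivial, and in case (B), by \eqref{eq:split}, whose proof also applies to $g=2$. In these cases $J_r\sim M_r\times\PGL_2$ is rational. In case (C), we saw that $J_1$ is birational to the $\P^5$-bundle of conics over $\Gr(3,V_{g+1})$.
\end{proof}

\section{Odd genus and even degree}\label{sec:even}

In this section $\operatorname{char}\kk\ne2$, we are in case (C), and $g=2e-1$ with $e\geq2$. By Theorem~\ref{thm:main}(1) we may assume that $r\geq2$.

\begin{proof}[Proof of Theorem~\ref{thm:even}(1)]
Take the surface and linear system of case (A), so that the members of $\Lambda^{\sm}$ carry a line bundle $L_1$ of degree $g$. The variety of such curves with $m=(r-1)g\le3g+5$ ordered points $P_1,\dots,P_m$ is rational, by the proof of Lemma~\ref{lem:interp}(2). Group the points into divisors $D_2,\dots,D_r$ of degree $g$, with $D_2=P_1+\dots+P_g$, and form
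\[
L_1(P_1),\quad\O(D_2+P_1),\quad\dots,\quad\O(D_r+P_1).
\]
For fixed $C$ this is a map $\Pic^g(C)\times C^m\to\Pic^{g+1}(C)^r$ with block triangular differential. The diagonal blocks are invertible at a general point. For the block belonging to $2P_1+P_2+\dots+P_g$, this uses $2\ne0$. So the resulting map to $J_r$ is generically smooth, as is its composite with $J_r\to M_r$.
\end{proof}

\subsection{Determinantal representations}
Let $W=\langle\xi,\eta\rangle$, and let $E$ be the space of $2\times2$ matrices with the quadratic form $\det$. Let $Z_r$ be the scheme of tuples $(A_2,\dots,A_r)$ of elements of $E\otimes W\otimes V_e$ such that
\[
\det A_2=\dots=\det A_r=:p
\]
defines a smooth curve in $S$. The group $G_r=(\GL(W)\times\SO(E)^{r-1})/\mu_2$ acts on $Z_r$, where $\mu_2$ is embedded diagonally. For $r=2$ these are the cubes of \cite{Bhargava}, with entries in $V_e$. The next lemma is a standard determinantal argument; compare \cite{Beauville}.

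\begin{lemma}\label{lem:det}
The stack $[Z_r/G_r]$ is a dense open substack of $J_r$. In particular, $Z_r$ is smooth and geometrically irreducible.
\end{lemma}

\begin{proof}
By \eqref{eq:open}, a general pair $(C,L_1)$ is an equation $p$ modulo $\GL(W)/\mu_2$. A general line bundle $L$ of degree $g+1$ satisfies $\pi_*L\cong\O^2$ and $\pi_*(L\otimes L_1^{-1})\cong\O(-e)^2$. The kernel of $H^0(L)\otimes\O_S\to L$ restricts to $\O(-1)^2$ on each fiber of $S\to\P^1$. So it is the pullback of a bundle $\mathcal K$ on $\P^1$, twisted by $\O(0,-1)$. Twisting once more by $\O(0,-1)$ and pushing forward gives $\mathcal K\cong\pi_*(L\otimes L_1^{-1})$. We obtain a resolution
\[
0\to\O_S(-e,-1)^2\xrightarrow{\ A\ }\O_S^2\to L\to0,
\]
unique up to the choice of two bases, with $\det A$ proportional to $p$. The matrices $A$ obtained in this way with $\det A=p$ form a torsor under
\[
\{(u,u')\in\GL_2\times\GL_2:\det u=\det u'\}/\G_m=\SO(E).
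\]
Conversely, if $\det A$ defines a smooth curve, then $A$ vanishes at no point of $S$. Its cokernel is then a line bundle on that curve, with the two pushforwards above. These constructions commute with base change. We apply them to $L_2,\dots,L_r$.
\end{proof}

Suppose that $C$ is unramified over $\infty\in\P^1$. By Witt's theorem, the possible tuples $(A_i(\infty))_i$ form one $G_r$-orbit. It contains the tuple with all entries equal to $A^\circ=\operatorname{diag}(\xi,\eta)$. An element of the stabilizer is given, modulo $\mu_2$, by an isometry of $\xi\eta$ and $r-1$ isometries of the plane of antidiagonal matrices, all with the same determinant. So the stabilizer is
\[
H_r=T\rtimes\Z/2,\qquad T=\SO_2^r/\mu_2,
\]
where $T$ is a split torus on which $\Z/2$ acts by inversion. Let $Z_r^\circ\subset Z_r$ be defined by $A_i(\infty)=A^\circ$ for all $i$. Then
\begin{equation}\label{eq:slice}
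J_r\sim[Z_r^\circ/H_r].
\end{equation}

\begin{lemma}\label{lem:dihedral}
Every linear representation of $H_r$ has a rational field of invariants.
\end{lemma}

\begin{proof}
Choose coordinates $u_i,v_i$ of $T$-weights $\chi_i,-\chi_i$, exchanged by $\Z/2$, together with coordinates on the $T$-fixed subspace. Apply the same invertible monomial substitution to the $u_i$ and to the $v_i$. In this way we may assume that $\chi_1,\dots,\chi_h$ are independent and that the other $\chi_i$ are zero. The field of $T$-invariants is then freely generated by $u_1v_1,\dots,u_hv_h$ and the remaining coordinates. The involution acts linearly on these generators, so it can be diagonalized, and its fixed field is rational.
\end{proof}

\subsection{Isotropic subbundles}
For $r=3$, the equation $\det A_2=\det A_3$ defines a space of rational curves in a homogeneous variety. Over $\C$ such spaces are rational by \cite{KP}. We need a description compatible with $H_3$, which we prove directly.

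\begin{proof}[Proof of Theorem~\ref{thm:even}(2)]
The scheme $Z_2^\circ$ is open in an affine space on which $H_2$ acts linearly, with origin $s^eA^\circ$. So the case $r=2$ follows from \eqref{eq:slice} and Lemma~\ref{lem:dihedral}.

Let $r=3$, and let $\mathbf E$ be the quadratic space $(E,\det)\perp(E,-\det)$. A point $(A_2,A_3)\in Z_3$ is a map $W^\vee\otimes\O(-e)\to\mathbf E\otimes\O_{\P^1}$ with totally isotropic image $\cS$. This image is a subbundle, because $A_2$ vanishes at no point of $S$. Let $U,U'\subset\mathbf E$ be the isotropic planes given by $(A^\circ,A^\circ)$ and $(A^\circ,-A^\circ)$, and put $E_0=(U\oplus U')^\perp$. Then $Z_3^\circ$ is open in the space of isotropic subbundles $\cS\cong\O(-e)^2$ with fiber $U$ at $\infty$.

Let $P\subset\SO(\mathbf E)$ be the stabilizer of $U$. It has Levi subgroup $P_0=\GL(U)\times\SO(E_0)$. Its unipotent radical $P_u$ has Lie algebra $\mathfrak u_1\oplus\mathfrak u_2$, where $\mathfrak u_1=U\otimes E_0$ and $\mathfrak u_2=\wedge^2U$ is central. The group $H_3$ preserves $U$ and $U'$, so it acts through $P_0/\mu_2$. A subbundle $\cS$ is a reduction of the trivial $\SO(\mathbf E)$-bundle to $P$. The associated $P_0$-bundle is the pair $(\cS,\cG)$, where $\cG=\cS^\perp/\cS$.

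We claim that $\cG$ is trivial at a general geometric point of $Z_3$. At any point, the orthogonal bundle $\cG$ reduces to a maximal torus \cite{Ramanathan}, so it is a sum of hyperbolic planes $\O(a)\oplus\O(-a)$ and $\O(b)\oplus\O(-b)$, with $a\geq b\geq0$. The parity of $h^0(\cF(-1))$ is constant in connected families of orthogonal bundles $\cF$ on $\P^1$ \cite{Mumford}. The trivial bundle $\mathbf E\otimes\O$ degenerates to $\cS\oplus\cG\oplus\cS^\vee$, so $2e+a+b$ is even. Hence $\cG$ is the tensor product of the $\SL_2$-bundles $\O(c)\oplus\O(-c)$ for $c=(a\pm b)/2$, and it deforms to the trivial bundle. A deformation of the $P_0$-bundle lifts to the $P$-bundle, since the obstructions lie in $H^2$ of a curve. The induced $\SO(\mathbf E)$-bundle stays trivial, and $p$ stays smooth. Since $Z_3$ is irreducible, this proves the claim.

Restrict to the open subset of $Z_3^\circ$ where $\cG$ is trivial. There is a unique isomorphism of $(\cS,\cG)$ with
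\[
\cL=(U\otimes\O(-e),\ E_0\otimes\O)
\]
that is the identity at $\infty$. The $P$-bundles whose $P_0$-bundle is identified with $\cL$ are classified by $\mathbf A=H^1(\P^1,P_u^{\cL})$. The twisted group $P_u^{\cL}$ is a central extension of $\mathfrak u_1\otimes\O(-e)$ by $\mathfrak u_2\otimes\O(-2e)$, and neither of these has sections. So these objects have no automorphisms. Moreover, each class has a unique \v Cech representative $\exp(\beta_1+\beta_2)$ on the standard cover, with $\beta_i$ in the span of $\mathfrak u_i$ times the monomial basis of $H^1(\O(-ie))$. This identifies $\mathbf A$ with the linear representation
\[
\mathfrak u_1^{\oplus(e-1)}\oplus\mathfrak u_2^{\oplus(2e-1)}
\]
of $P_0/\mu_2$.

Conversely, take a point of the open subset of $\mathbf A$ where the induced $\SO(\mathbf E)$-bundle is geometrically trivial. Trivializations of that bundle are the same as trivializations of its fiber at $\infty$. To recover $\cS$ with the normalizations above, we must choose a trivialization of the $P$-bundle at $\infty$ that lifts the one of $\cL$. So $Z_3^\circ$ is equivariantly birational to a $P_u$-torsor over $\mathbf A$. Every twist of $P_u$ by an $H_3$-torsor is an extension of vector groups. Hence $J_3\dra[\mathbf A/H_3]$ is a rational fibration.

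Finally, $H_3$ acts generically freely on $\mathbf A$. Indeed, $T$ acts trivially on $\mathfrak u_2$ and the other component acts by $-1$. The weights of $T=\SO_2^3/\mu_2$ on $\mathfrak u_1$ are $\pm\varepsilon_1\pm\varepsilon_2$ and $\pm\varepsilon_1\pm\varepsilon_3$, which generate its character group. Thus $J_3\sim(\mathbf A/H_3)\times\A^9$, which is rational by Lemma~\ref{lem:dihedral}.
\end{proof}

\subsection{Cubes modulo $\PGL_2$}

\begin{proof}[Proof of Theorem~\ref{thm:even}(3)]
Put $V=V_e\otimes W$. The construction in Lemma~\ref{lem:det} is compatible with changes of coordinates on $\P^1$, so
\[
M_2\sim[\P(V\otimes E)/(\PGL_2\times\PGL(W)\times\mathrm{PSO}(E))].
\]
A general tensor is an embedding $E^\vee\to V$, with image $N\in\Gr(4,V)$. The group $\mathrm{PSO}(E)$ is the stabilizer in $\PGL_4$ of a smooth quadric with a chosen ruling. Such a ruling in $\P(N)$ is the same as a smooth plane section of the Klein quadric in $\P(\wedge^2N)$. Hence $M_2$ is birational to the Grassmann bundle $\Gr(3,\wedge^2N)$ over
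\[
\sB=[\Gr(4,V)/(\PGL_2\times\PGL(W))].
\]
Here $\wedge^2N$ is a vector bundle on $\sB$, since the center of $\SL_2\times\SL(W)$ acts trivially on it.

Suppose that $e\geq3$. By Lemma~\ref{lem:free}(2), $\sB$ has trivial generic stabilizer, so $M_2\sim\sB\times\A^9$. The proof of Lemma~\ref{lem:levels} gives $\sB\times\A^4\sim[\Gr(4,V)/(\sfN\times\sfN)]$, and it suffices to show that this is rational. Write $V=V'\oplus V''$, where $V'=\langle s^e,t^e\rangle\otimes W$ and $V''$ is spanned by the other monomials. The chart $\Hom(V',V'')$ of the Grassmannian is a representation of $\sfN\times\sfN$. The maps $s^e\mapsto s^{e-1}t$ and $t^e\mapsto st^{e-1}$ span a copy of the standard representation $\rho$ of the first factor. So the chart has the direct summand
\[
\rho\boxtimes\End(W)=(\rho\boxtimes1)\oplus(\rho\boxtimes\operatorname{sgn})\oplus(\rho\boxtimes\rho).
\]
General vectors in these three summands successively reduce the stabilizer to $\Z/2\times\sfN$, to $\G_m$, and to the trivial group. The complementary summand has dimension $8(e-2)\geq8$, and $\sfN\times\sfN$ has level $6$. So Lemma~\ref{lem:noname} applies.

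Suppose that $e=2$. Then $V$ is self-dual, so $N$ corresponds to a pencil of curves of bidegree $(2,1)$. A general such pencil corresponds to its four base points. Hence $\sB\sim[(M_{0,4}\times M_{0,4})/S_4]$, whose generic stabilizer is the Klein four-group. Over an algebraic closure, its lift to a quaternion group acts on $N$ as on $W\oplus W$. Therefore $\wedge^2N=\mathcal E_0\oplus\mathcal E_1$, where the Klein group acts trivially on the rank three bundle $\mathcal E_0$, and by its three nontrivial characters on $\mathcal E_1$. The Grassmann bundle is birational to $\Hom(\mathcal E_0,\mathcal E_1)$.

Let $\sigma\subset\kk^4$ be the sum zero representation of $S_4$. The bundles $\Hom(\mathcal E_0,\mathcal E_1)$ and $\sigma^{\oplus3}$ give isomorphic representations of the geometric generic stabilizer. They are therefore generically isomorphic on $\sB$: the maps between them form a vector space over the function field of $\sB$, and the isomorphisms form a nonempty open subset of it. Thus
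\[
M_2\sim[(M_{0,4}\times M_{0,4}\times\sigma^{\oplus3})/S_4].
\]
Now $M_{0,4}$ is open in the projectivization of a two-dimensional representation of $S_4$. So this stack is a rational fibration over $[\sigma/S_4]\sim\A^3$.
\end{proof}

\section{Sharpness of the range}\label{sec:sharp}

In this section $\kk$ is algebraically closed of characteristic not $2$, and
\[
\nu:=(r-4)g-6\geq0.
\]
We write down a pluricanonical form and bound its order along an arbitrary divisor. The argument uses the canonical resolution of a double cover \cite{Horikawa}, and is in the spirit of the slope computations for hyperelliptic families in \cite{CH}. It does not use stable reduction, so wild ramification causes no difficulty.

Equations $y^2=f(s,t)$ for $C$, with $f\in V_{2g+2}$, form a torsor over $M_r^{g,0}$ under the group $G=\Aut(\P^1,\O(g+1))$. On this torsor, the tangent bundle $T_M$ of $M_r^{g,0}$ fits in an exact sequence
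\begin{equation}\label{eq:tangent}
0\to H^1(\P^1,\O(-g-1))^{\oplus r}\to T_M\to V_{2g+2}/\mathfrak g f\to0,
\end{equation}
where $\mathfrak g=\operatorname{Lie}G$ and $\mathfrak g\to\mathfrak gf$ is an isomorphism. Fixed bases of $H^1(\O(-g-1))$, $V_{2g+2}$ and $\mathfrak g$ give a generator $\Omega$ of $\det T_M^\vee$ on the torsor.

A character of $G$ is determined by its restriction to the central $\G_m$. This $\G_m$ acts on the determinant of \eqref{eq:tangent} with weight $2(2g+3)-rg=-\nu$. It multiplies the discriminant $\Delta(f)$, which has degree $4g+2$, by a character of weight $8g+4$. Hence
\[
\Theta=\Delta^\nu\,\Omega^{\otimes(8g+4)}
\]
descends to a nowhere vanishing pluricanonical form on $M_r^{g,0}$. Let $\psi\colon M_r^{g,n}\to M_r^{g,0}$ be given by $L_i\mapsto L_i\otimes\iota^*L_i^{-1}$. It is \'etale, since its differential along the fibers is multiplication by $2$.

\begin{proposition}\label{prop:regular}
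Let $X$ be a smooth variety with a generically \'etale rational map to $M_r^{g,n}$. Then the pullback of $\psi^*\Theta$ is regular on all of $X$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may extend $\kk$ to its algebraic closure. A smooth variety $X'\times\P^1$ has no nonzero pluricanonical forms. By Proposition~\ref{prop:regular}, it has no generically \'etale rational map to $M_r^{g,n}$. The remaining statements follow because $J_r\to M_r$ is smooth.
\end{proof}

The rest of this section proves Proposition~\ref{prop:regular}.

\subsection{A regular model}
Let $R$ be the local ring of a prime divisor of $X$, with fraction field $K$, valuation $v$ and uniformizer $\varpi$. We must show that $v(\Theta)\geq0$, and we are free to pass to an \'etale neighborhood of the generic point of the divisor. The Brauer group of the strict henselization of $K$ has no $2$-torsion. So we may assume that the conic $C/\iota$ is split over $K$. Then $C$ has a divisor of degree $2$, so for the same reason we may assume that the classes $L_i$ are line bundles on $C$.

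Write $C$ as $y^2=f$, where $f=f_0$ or $f=\varpi f_0$ for a primitive form $f_0$ over $R$. Choose the coordinates on $\P^1_K$ so that $v(\Delta(f_0))$ is minimal. Then the divisor $f_0=0$ in $\P^1_R$ has multiplicity $\mu\le g+1$ at every closed point. At a point of degree at least $2$ over the residue field, this holds because $\deg f_0=2g+2$. At a rational point $\varpi=x=0$, replacing $f_0$ by the primitive form $\varpi^{-\mu}f_0(\varpi x)$ changes $v(\Delta)$ by $(4g+2)(g+1-\mu)$, so it holds by minimality.

Put $W_0=\P^1_R$, $\delta_0=\O(g+1)$ and $B_0=\{f=0\}$. If $B_{j-1}$ is not regular, choose a singular closed point, of multiplicity $m_j$ and of degree $d_j$ over the residue field of $R$. Let $\sigma_j\colon W_j\to W_{j-1}$ be its blowup, with exceptional curve $E_j$, and set
\[
k_j=\lfloor m_j/2\rfloor,\qquad\delta_j=\sigma_j^*\delta_{j-1}(-k_jE_j),\qquad B_j=\sigma_j^*B_{j-1}-2k_jE_j.
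\]
Each $B_j$ is reduced. The process stops, by embedded resolution of curves in excellent surfaces and because one blowup separates two transverse branches. We write $W,\delta,B$ for the final stage. Then $B$ is regular, and so is the double cover $\widetilde W\to W$ branched along it.

The special fiber of $W_j$ has normal crossings, so vertical components contribute at most $2$ to a multiplicity. Thus $2\le m_j\le g+3\le2g+1$, and
\begin{equation}\label{eq:k}
1\le k_j\le g.
\end{equation}

All these regular schemes are essentially smooth over $\kk$. We write $T_{W_j}$, $T_R$ and $T_K$ for the modules of $\kk$-derivations. For a coherent sheaf $\cF$ on $W_j$, let $\lambda(\cF)=\det R\Gamma(W_j,\cF)$ be the determinant of cohomology \cite{KM}. It is an $R$-lattice in a line that depends only on $\cF|_{\P^1_K}$, and it is multiplicative in exact sequences. If a map $\cF'\to\cF$ of sheaves or complexes is an isomorphism over $K$, then $\lambda(\cF')=\varpi^\chi\lambda(\cF)$, where $\chi$ is the Euler characteristic of its cone, measured by lengths over $R$. In particular, for a line bundle $\cL$ on $W_{j-1}$ and any $a\in\Z$,
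\begin{equation}\label{eq:blowup}
\lambda(\sigma_j^*\cL(aE_j))=\varpi^{d_ja(a-1)/2}\lambda(\cL),\qquad\lambda(T_{W_j})=\varpi^{2d_j}\lambda(T_{W_{j-1}}).
\end{equation}
The first formula follows by adding one copy of $E_j$ at a time. The second follows from $0\to T_{W_j}\to\sigma_j^*T_{W_{j-1}}\to\O_{E_j}(1)\to0$.

\subsection{Two estimates}
The equation $y^2=f$ makes $\Omega$ into a rational top form on $X$.

\begin{lemma}\label{lem:Omega}
We have $v(\Omega)\geq\sum_jd_j\bigl(k_j(2k_j+1)-2-\tfrac r2k_j(k_j-1)\bigr)$.
\end{lemma}

\begin{proof}
Extend each $L_i$ to a line bundle $\cL_i$ on $\widetilde W$. Let $\mathcal P\to\widetilde W$ be the $\G_m^r$-torsor given by the bundles $\cL_i\otimes\iota^*\cL_i^{-1}$. The involution $\iota$ lifts to an involution of $\mathcal P$ that inverts $\G_m^r$. Let $\cA$ be the sheaf on $W$ of $\kk$-derivations of $\mathcal P$ invariant under $\G_m^r\rtimes\Z/2$. There are exact sequences
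\begin{equation}\label{eq:three}
\begin{gathered}
0\to(\delta^{-1})^{\oplus r}\to\cA\to T_W(-\log B)\to0,\\
0\to T_W(-\log B)\to T_W\to\O_B(B)\to0,\\
0\to\O_W\to\delta^2\to\O_B(B)\to0.
\end{gathered}
\end{equation}
The first is the $\iota$-invariant part of the Atiyah sequence of $\mathcal P$. The second uses that $B$ is essentially smooth over $\kk$. So $\lambda(\cA)$ is the last of the lattices
\[
\Lambda_j=\lambda(\delta_j^{-1})^{\otimes r}\otimes\lambda(T_{W_j})\otimes\lambda(\O_{W_j})\otimes\lambda(\delta_j^2)^{-1},
\]
which all lie in the line $\det R\Gamma(\P^1_K,\cA_K)$. By \eqref{eq:blowup},
\begin{equation}\label{eq:change}
\Lambda_j=\varpi^{d_j\left(rk_j(k_j-1)/2+2-k_j(2k_j+1)\right)}\Lambda_{j-1}.
\end{equation}

On the generic fiber, the $K$-linear derivations give a sequence
\[
0\to\cA'\to\cA_K\to T_K\otimes\O\to0.
\]
The sheaf $\cA'$ satisfies \eqref{eq:three} with $T_{\P^1_K/K}$ in place of $T_W$. Hence $H^0(\cA')=0$. The group $H^1(\cA')$ classifies equivariant first order deformations of $C$ together with the torsor. It is the tangent space $T_M$, and these sequences recover \eqref{eq:tangent}. The connecting map $T_K\to H^1(\cA')$ is the differential of $X\dra M_r^{g,0}$, so it is an isomorphism.

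It follows that $R\Gamma(\cA_K)=0$, which identifies $\det R\Gamma(\cA_K)=\det T_M^\vee\otimes\det T_K$ with $K$. Up to sign, this identification evaluates a top form on a top wedge of vector fields. We have $T_{W_0}=T_{\P^1_R/R}\oplus(T_R\otimes\O)$, and $\mathfrak g$ is an extension of $H^0(T_{\P^1})$ by $H^0(\O)$. So the definition of $\Omega$ gives
\[
\Lambda_0=\Omega\otimes\det T_R=\varpi^{v(\Omega)}R.
\]
On the other hand, $H^0(W,\cA)$ is both torsion and torsion-free, hence zero, and $H^2(W,\cA)=0$. So $\lambda(\cA)=\varpi^lR$, where $l\geq0$ is the length of $H^1(W,\cA)$. Comparing with \eqref{eq:change} gives the lemma.
\end{proof}

\begin{lemma}\label{lem:Delta}
We have $v(\Delta(f))\geq\sum_j2d_j(k_j-1)(2k_j+1)$.
\end{lemma}

\begin{proof}
Let $\mathfrak d_j$ be the valuation of the discriminant of the \'etale $K$-algebra $H^0(\O_{B_K})$ with respect to the lattice $\lambda(\O_{B_j})=\lambda(\O)\otimes\lambda(\O(-B_j))^{-1}$.

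We have $\mathfrak d_0=v(\Delta(f))$. For $f=f_0$, this is seen by making the leading coefficient a unit. Passing from $f_0$ to $\varpi f_0$ multiplies the lattice by $\varpi^{2g+1}$, because $\chi(\O_{\P^1}(-2g-2))=-(2g+1)$. So it increases both sides by $4g+2$. By \eqref{eq:blowup},
\[
\mathfrak d_j=\mathfrak d_{j-1}-2d_jk_j(2k_j-1).
\]

The regular divisor $B$ is the disjoint union of a part that is finite and flat over $R$ and a vertical part $B^{\mathrm v}$. The first part has integral discriminant, so the last $\mathfrak d_j$ is at least $-2\chi(\O_{B^{\mathrm v}})$. The components of $B^{\mathrm v}$ are disjoint. Each is the strict transform of the original special fiber, which has $\chi=1$, or of some $E_j$, which has $\chi=d_j$. The last exceptional curve does not occur, since it meets the strict transform of the previous branch divisor. If there are no blowups, then $B^{\mathrm v}$ is empty, since the special fiber meets the horizontal part. Therefore $\chi(\O_{B^{\mathrm v}})\le\sum_jd_j$, and
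\[
v(\Delta(f))\geq\sum_jd_j\bigl(2k_j(2k_j-1)-2\bigr)=\sum_j2d_j(k_j-1)(2k_j+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Since $\nu\geq0$, Lemmas~\ref{lem:Omega} and~\ref{lem:Delta} give $v(\Theta)\geq(8g+4)\sum_jd_jh(k_j)$, where
\[
h(k)=k(2k+1)-2-\frac r2k(k-1)+\frac{\nu(k-1)(2k+1)}{4g+2}.
\]
Substituting $r=4+(\nu+6)/g$, we find
\[
h(k)=1+(k-1)(g-k)\left(\frac3g+\frac{\nu}{2g(2g+1)}\right).
\]
This is positive in the range \eqref{eq:k}. So $\Theta$ has no pole along any divisor of $X$.
\end{proof}

\section{Appendix: Generic stabilizers on Grassmannians}

We prove the freeness statements used in \S\ref{sec:interp} and \S\ref{sec:even}, in a form valid in positive characteristic.

\begin{lemma}\label{lem:free}
The following actions have trivial generic stabilizer.
\begin{enumerate}
\item The action of $\PGL_2$ on $\Gr(3,V_m)$, for $m\geq4$.
\item The action of $\PGL_2\times\PGL(W)$ on $\Gr(4,V_e\otimes W)$, for $e\geq3$ and $\dim W=2$.
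\end{enumerate}
\end{lemma}

\begin{proof}
We work over an algebraically closed field. Write the Grassmannian as $\Gr(d,V)$, and put $q=\dim V-d$. Let $\varphi$ be a nontrivial element of the group, or a nonzero element of its Lie algebra, lifted to an endomorphism of $V$. Let $F_\varphi$ be the set of $\varphi$-invariant subspaces. It depends only on the unipotent or nilpotent part of $\varphi$ and on the eigenspace decomposition of the semisimple part. So there are finitely many such sets up to conjugacy. Each is preserved by a subgroup of positive dimension. It therefore suffices to show that $F_\varphi$ has codimension at least $3$ in case (1), and at least $6$ in case (2).

First, $\varphi-\lambda$ has rank at least $2$ on $V_m$ for all $\lambda$ and all $m\geq3$. If $\varphi$ is semisimple, this is because consecutive monomials have different eigenvalues. Otherwise $\varphi$ is conjugate to $x\mapsto x+1$ or to $d/dx$, and one looks at the images of $x,x^2,x^3$. In case (2), it follows that $\varphi-\lambda$ has rank at least $4$ on $V$ if $\varphi$ is scalar on $W$. If it is not, choose $w\in W$ that is not an eigenvector. Then $\varphi-\lambda$ is injective on $V_e\otimes w$, and the rank is again at least $4$. Put $\rho=2$ in case (1) and $\rho=4$ in case (2). In both cases $q\geq\rho$.

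For $N\in F_\varphi$, let $j$ be the least rank of an operator $\varphi-\lambda$ on $V/N$. The tangent space to $F_\varphi$ at $N$ lies in the space of $\varphi$-equivariant maps $N\to V/N$. Using a complete invariant flag in $N$, we see that this space has codimension at least $dj$. Also, if $j<\rho$, then $N$ meets a fixed $\rho$-dimensional subspace of the image of $\varphi-\lambda$ in dimension at least $\rho-j$. This is a Schubert condition of codimension $(\rho-j)(q-j)$, and $\lambda$ is one of finitely many eigenvalues.

In case (1), these bounds give codimension at least $3$ if $j\geq1$, and at least $4$ if $j=0$. In case (2), they give at least $8$ if $j\geq2$, and at least $9$ if $j\le1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~Agostini and I.~Barros, \emph{Pencils on surfaces with normal crossings and the Kodaira dimension of $\overline{\mathcal M}_{g,n}$}, Forum Math. Sigma \textbf{9} (2021).

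\bibitem{BM} I.~Barros and S.~Mullane, \emph{The Kodaira classification of the moduli of hyperelliptic curves}, with an appendix by I.~Schwarz, arXiv:2106.13774.

\bibitem{Beauville} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem{Benzo} L.~Benzo, \emph{Uniruledness of some moduli spaces of stable pointed curves}, J. Pure Appl. Algebra \textbf{218} (2014).

\bibitem{Bhargava} M.~Bhargava, \emph{Higher composition laws I}, Ann. of Math. \textbf{159} (2004), 217--250.

\bibitem{CL} S.~Canning and H.~Larson, \emph{The rational Chow rings of moduli spaces of hyperelliptic curves with marked points}, arXiv:2207.10873.

\bibitem{Casnati} G.~Casnati, \emph{On the rationality of moduli spaces of pointed hyperelliptic curves}, Rocky Mountain J. Math. \textbf{42} (2012).

\bibitem{CH} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 455--475.

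\bibitem{Dolgachev} I.~Dolgachev, \emph{Rationality of fields of invariants}, Proc. Sympos. Pure Math. \textbf{46} (1987), 3--16.

\bibitem{EW} D.~Erman and M.~M.~Wood, \emph{Gauss composition for $\P^1$, and the universal Jacobian of the Hurwitz space of double covers}, arXiv:1111.0498.

\bibitem{Horikawa} E.~Horikawa, \emph{On deformations of quintic surfaces}, Invent. Math. \textbf{31} (1975), 43--85.

\bibitem{KP} B.~Kim and R.~Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in: Symplectic geometry and mirror symmetry, World Scientific, 2001.

\bibitem{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem{Larson} H.~Larson, \emph{The Chow ring of the universal Picard stack over the hyperelliptic locus}, arXiv:2404.12607.

\bibitem{Ma} S.~Ma, \emph{Rationality of fields of invariants for some representations of $\SL_2\times\SL_2$}, arXiv:1202.2947.

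\bibitem{Mattuck} A.~Mattuck, \emph{The field of multisymmetric functions}, Proc. Amer. Math. Soc. \textbf{19} (1968), 764--765.

\bibitem{Mumford} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. \textbf{4} (1971), 181--192.

\bibitem{PSS} F.~Poon, R.~Salvati Manni and G.~Sankaran, \emph{Slopes of Siegel cusp forms and geometry of compactified Kuga varieties}, arXiv:2109.06142.

\bibitem{Ramanathan} A.~Ramanathan, \emph{Deformations of principal bundles on the projective line}, Invent. Math. \textbf{71} (1983), 165--191.

\bibitem{Schwarz} I.~Schwarz, \emph{On the Kodaira dimension of the moduli space of hyperelliptic curves with marked points}, arXiv:2002.03417.

\bibitem{Wood} M.~M.~Wood, \emph{Gauss composition over an arbitrary base}, Adv. Math. \textbf{226} (2011), 1756--1771.

\end{thebibliography}

\end{document}
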